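\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\SW{\mathop{\rm SW}\nolimits}
\def\Div{\mathop{\rm div}\nolimits}

\begin{document}
\title{Infinite order Stein corks from alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf associated to each knot $\kappa$ and integer $m$ a contractible 4-manifold $C(\kappa,m)$ with a torus twist $f$ on its boundary, and proved that this is an infinite order cork for a family of double twist knots. We prove the same for every $m\ne0$ and every nontrivial alternating knot other than a torus knot, and for several other classes of knots. When $|m|=1$, this determines exactly which alternating knots give corks. We also show that for every knot and every $m<0$, the manifold $C(\kappa,m)$ has a Stein structure for which $f$ is isotopic to a contactomorphism. Finally, Seiberg--Witten invariants never detect the meridian twist, and they detect no twist on this torus when $\kappa$ has a nontrivial spherical surgery.
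\end{abstract}
\maketitle

\section{Introduction}

Homeomorphic, closed, simply connected 4-manifolds always differ by a {\em cork twist}, which removes a compact contractible submanifold $C$ and reglues it by a boundary diffeomorphism $f$ \cite{CFHS}, \cite{M}. Akbulut \cite{A} found the first example. The pair $(C,f)$ is an {\em infinite order cork} if $C$ embeds in a closed manifold $X$ so that the manifolds $X_k$ obtained by twisting by $f^k$, $k\in\Z$, are pairwise nondiffeomorphic. Gompf constructed such corks in \cite{G1}, and gave a proof by handle calculus in \cite{G2}. For a knot $\kappa$ with exterior $E$, he formed a contractible manifold $C(\kappa,m)$ by attaching an $m$-framed 2-handle to $I\times E$ along a meridian, and took $f$ to be the twist on the torus $\{0\}\times\partial E$ parallel to the longitude. His theorem is that $(C(\kappa,m),f)$ is an infinite order cork when $m\ne0$ and $\kappa$ is a double twist knot $\kappa(r,-s)$ with $r,s>0$. He asked which other knots have this property, whether the meridian twist also gives corks, and whether any of his corks are Stein domains.

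Several partial answers are known. Ray and Ruberman \cite{RR} showed that $f$ extends over $C(\kappa,\pm1)$ when $\kappa$ is a torus knot. Dai, Mallick and Zemke \cite{DMZ} gave a Heegaard Floer condition on $\kappa$, satisfied by many alternating knots, under which odd powers of $f$ extend over no homology ball when $m$ is odd. They work over $\Z/2$ and do not obtain infinite order. As far as we know, Gompf's double twist knots have remained the only knots known to give infinite order corks in this way. Recently, Teng \cite{Te} proved by Kirby calculus that $C(\kappa(1,-1),-1)$ is Stein, modified it to an infinite family of Stein corks, and asked whether the twists can be contactomorphisms.

We prove that $(C(\kappa,m),f)$ is an infinite order cork for every $m\ne0$ and every nontrivial alternating knot $\kappa$ that is not a torus knot (Corollary~\ref{main}). For $|m|=1$ this is optimal among alternating knots. In particular, the condition $r,s>0$ can be relaxed to $rs\ne0,-1$, which excludes only the unknot and the trefoils. The conclusion also holds for many homogeneous and composite knots, and for knots whose 0-surgery has a taut foliation with a meridian in a leaf. We show in addition that $C(\kappa,m)$ is Stein for {\em every} knot $\kappa$ and every $m<0$, with $f$ isotopic to a contactomorphism (Theorem~\ref{stein}).

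Section~\ref{Twists} translates twisting into surgery on a torus, so that the product formula of Morgan, Mrowka and Szab\'o \cite{MMS} applies. Section~\ref{Stein} builds the Stein structures by gluing along a sutured manifold hierarchy. This is a 4-dimensional version of the gluing of Honda, Kazez and Mati\'c \cite{HKM}, using handles due to Avdek \cite{Av}. Section~\ref{Embed} embeds the corks. In place of Gompf's elliptic surfaces, we close up a symplectic cylinder of the kind introduced by Eliashberg and Thurston \cite{ET}, as in \cite{KM}, and then surger a torus of area zero, as in \cite{FPS}. The required contact structures are constructed directly for alternating knots in Section~\ref{Alt}, and from foliations in Section~\ref{Fol}.

One would like to prove the theorem for all nontorus knots, and to decide whether the meridian twist extends when $|m|>1$. We do neither. Section~\ref{Blind} shows that Seiberg--Witten invariants cannot do so: they never see the meridian twist, and they see none of the twists when $\kappa$ is, for example, the $(-2,3,7)$-pretzel knot.

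\begin{remarks}
(a) Gompf's ambient manifolds are simply connected. Ours have fundamental group of order 1 or 3. We also obtain a simply connected $X$, but then we only distinguish the manifolds $X_k$ with $k\ge0$. In either case the $X_k$ are homeomorphic, since $f$ extends to a homeomorphism of $C$ by Freedman \cite{F}.

(b) We do not address extension of $f$ over other homology balls, which is the subject of \cite{DMZ}. Nor do we compare our Stein structure on $C(\kappa(1,-1),-1)$ with Teng's.
\end{remarks}

Manifolds are smooth and oriented, corners are rounded without comment, and $I=[-1,1]$.

\section{Torus twists and surgeries}\label{Twists}

Let $E$ be the exterior of a knot $\kappa\subset S^3$, with meridian $\mu$ and longitude $\lambda$. The manifold $C(\kappa,m)$ is $I\times E$ with a 2-handle attached along an $m$-framed meridian in $\{1\}\times E$. Its boundary contains the neighborhood $I\times\partial E$ of the torus $T=\{0\}\times\partial E$. For $v\in H_1(T)$, the {\em torus twist} $f_v$ is given on this neighborhood by
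$$f_v(s,x)=\big(s,\,x+\tfrac{s+1}{2}\,v\big),$$
and is the identity elsewhere. We write $f=f_\lambda$. Reversing the orientation of $E$ changes $C(\kappa,m)$ into $C(\overline\kappa,-m)$, where $\overline\kappa$ is the mirror image, and leaves the twists unchanged.

Let $X^\circ$ be a compact connected 4-manifold with boundary $S^1\times\partial E$, and let $\sigma$ be the class of the first factor. For a primitive class $a\in H_1(\partial X^\circ)$, let $X(a)$ be obtained by gluing in $T^2\times D^2$ so that $\partial D^2$ represents $a$.

\begin{de}
We call $X^\circ$ a {\em $(\kappa,m)$-exterior} if it contains a properly embedded copy of $E$ bounded by $\{z_0\}\times\partial E$, and a disjoint properly embedded disk $\Delta$ bounded by $\{z_1\}\times\mu$, with self-intersection $m$ relative to the framing given by $\{z_1\}\times\partial E$.
\end{de}

For example, if $C(\kappa,m)$ is embedded in a closed manifold $X$, then the complement of a tubular neighborhood of $T$ is a $(\kappa,m)$-exterior with $X=X(\sigma)$. Conversely:

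\begin{lem}\label{slope}
A $(\kappa,m)$-exterior contains a copy of $C(\kappa,m)$. For a suitable orientation of $\sigma$, twisting this copy by $f_v$ changes $X(p\sigma+w)$ into $X(p\sigma+w+pv)$, for all primitive classes $p\sigma+w$ with $w\in H_1(\partial E)$.
\end{lem}

\begin{proof}
Let $J\subset S^1$ be an arc starting at $z_0$ and passing through $z_1$. A regular neighborhood of $E\cup(J\times\partial E)$ is a copy of $I\times E$. Choose the direction of $J$ so that $\Delta$ leaves it through $\{1\}\times E$. Adding a neighborhood of $\Delta$ gives $C(\kappa,m)$. This meets $\partial X^\circ$ in a product neighborhood of a torus isotopic to $T$, so we may assume that $f_v$ is supported there. Twisting then leaves $X^\circ$ unchanged, and reglues $T^2\times D^2$ by a diffeomorphism of $S^1\times\partial E$ that fixes $H_1(\partial E)$ and sends $\sigma$ to $\sigma+v$.
\end{proof}

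For a closed 4-manifold $X$ with $b^+>1$, collect the Seiberg--Witten invariants into the element $\SW_X=\sum_{\mathfrak s}\SW(\mathfrak s)\,[c_1(\mathfrak s)]$ of the group ring $\Z[H^2(X;\Q)]$, which is defined up to sign. Write $|\cdot|^2$ for the sum of the squares of the coefficients. Then $|\SW_X|^2$ is invariant under orientation-preserving diffeomorphisms.

The product formula \cite[Theorem~1.1]{MMS} implies that when $b^+(X^\circ)>1$, there is a homomorphism
$$\Lambda\colon H_1(\partial X^\circ)\to\Z[H^2(X^\circ;\Q)]$$
such that for primitive $a$, the element $\Lambda(a)$ is, up to sign, the image of $\SW_{X(a)}$ under restriction. (The formula counts the classes that vanish on the core torus $T^2\times\{0\}$. By the adjunction inequality, these include all basic classes.) The kernel of $H^2(X(a);\Q)\to H^2(X^\circ;\Q)$ is spanned by the dual of the core torus. If $a=p\sigma+w$, then $p$ times the core torus is homologous, up to sign, to the boundary of $E$. Hence restriction is injective when $p\ne0$, and
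\begin{equation}\label{norm}
|\SW_{X(p\sigma+w)}|^2=|p\Lambda(\sigma)+\Lambda(w)|^2\qquad(p\ne0).
\end{equation}

\section{Stein structures}\label{Stein}

We recall Giroux's theory of convex surfaces \cite{Gi}. Suppose a multicurve $\Gamma$ splits a closed surface $F$ into $R_+$ and $R_-$. An oriented singular foliation is {\em divided} by $\Gamma$ if it crosses $\Gamma$ transversely from $R_+$ to $R_-$, and is defined by a 1-form $\beta$ with $\pm d\beta>0$ on the interior of $R_\pm$. A surface in a contact 3-manifold is convex with dividing set $\Gamma$ exactly when its characteristic foliation is divided by $\Gamma$. In that case, any other foliation divided by $\Gamma$ can be realized by a small isotopy (flexibility). The characteristic foliation determines the contact structure near the surface.

We also use the following handle \cite{Av}. Let $S$ be a compact surface without closed components, with a Liouville form $\beta$ and Liouville field $Z$. Give
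$$H_S=[-\delta,\delta]_s\times[-1,1]_t\times S\quad\text{the form}\quad\Theta=\beta+2s\,dt+t\,ds.$$
Its Liouville field $2s\partial_s-t\partial_t+Z$ enters through the faces $t=\pm1$, where $\Theta$ restricts to $\beta\pm ds$, and exits through the other faces. After rescaling, $H_S$ can therefore be attached to a convex boundary along any two disjoint copies of $S$ whose characteristic foliations are defined by $\beta$. If $\beta$ is Weinstein, this amounts to attaching a Weinstein $(k+1)$-handle for each $k$-handle of $S$. A Weinstein domain can be deformed to a Stein domain with the same contact boundary \cite{CE}.

Our sutured manifolds $(M,\Gamma)$ have only annular sutures, which we regard as curves, and neither $M$ nor $R_\pm$ has a closed component.

\begin{de}
A sutured manifold $(M,\Gamma)$ is {\em Stein} if $I\times M$ has a Weinstein structure in whose boundary $\{0\}\times\partial M$ is convex, with dividing set $\Gamma$ and positive region $R_+$.
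\end{de}

Let $S$ be a properly embedded oriented surface without closed components in a compact 3-manifold $M$, and give it a Weinstein form $\beta$. Let $M'$ be $M$ cut along $S$, and let $S_+,S_-\subset\partial M'$ be the copies of $S$ whose normal vectors point out of and into $M'$, respectively. Suppose that an oriented singular foliation $\F$ of $\partial M$ crosses $\partial S$ transversely, against the normal direction of $S$. Cutting $\F$ open and filling in $S_\pm$ with the flow of $\pm Z$ gives a foliation $\F'$ of $\partial M'$.

\begin{lem}\label{glue}
Suppose that $(M',\Gamma')$ is Stein, that $S_\pm\subset R'_\pm$, and that $\F'$ is divided by $\Gamma'$. Then $I\times M$ has a Weinstein structure for which $\{0\}\times\partial M$ has characteristic foliation $\F$.
\end{lem}

\begin{proof}
By flexibility, we may assume that $F'=\{0\}\times\partial M'$ has characteristic foliation $\F'$. Since $S_\pm\subset R'_\pm$, the contact structure near $S_\pm$ is given by $\beta\mp ds$, where $s$ increases in the direction of $I$ in both cases. Attach $H_S$, gluing its face $t=\mp1$ to a neighborhood of $S_\pm$. The result is a Weinstein structure on $I\times M$, with $\{0\}\times M$ the union of $\{0\}\times M'$ and the slice $s=0$ of $H_S$.

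The surface $\{0\}\times\partial M$ is obtained from $F'$ by replacing $S_+\cup S_-$ with the band $[-1,1]_t\times\partial S$. On this band $\Theta$ restricts to $\beta|\partial S$, so its characteristic leaves are the segments in the $t$-direction. Corners are rounded by pushing along the Liouville flow, which does not change the foliation. Thus we obtain $\F$ with a product band inserted along $\partial S$, and this is isotopic to $\F$.
\end{proof}

\begin{thm}\label{taut}
Every taut sutured manifold is Stein.
\end{thm}

\begin{proof}
By Gabai \cite[Theorem~4.2]{Ga}, a sequence of decompositions reduces $(M,\Gamma)$ to a product, where each decomposing surface $S$ is connected, has nonempty boundary, and meets each component of $R_\pm$ either in arcs or in parallel, coherently oriented, nonseparating circles. Circles of $\partial S$ that lie in a suture are oriented like the suture, and we push them slightly into $R_+$. Further decomposition along product disks leaves balls with one suture each. These are Stein, as one sees from the equator of $\partial B^4$. It remains to treat one decomposition, from $(M,\Gamma)$ to $(M',\Gamma')$.

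Coorient $\Gamma$ from $R_+$ to $R_-$, and coorient $\partial S$ against the normal direction of $S$. Call the components of $\partial M-(\Gamma\cup\partial S)$ {\em regions}. The form of $\partial S$ guarantees that each region in $R_+$ is joined to $\Gamma$ by a path in $R_+$ crossing $\partial S$ only positively. Likewise $\Gamma$ is joined to each region in $R_-$ by such a path in $R_-$. In particular every region abuts $\Gamma'$, so $R'_\pm$ again has no closed component.

Assign a positive flux to each edge and circle of the graph $\Gamma\cup\partial S$. By adding large fluxes along the above paths, arrange that each region in $R_+$ has net outflow and each region in $R_-$ has net inflow. Choose a 1-form $\beta_0$ near the graph that realizes these fluxes, whose foliation crosses the graph positively, and which has $\pm d\beta_0>0$ in the interior of $R_\pm$. The condition on the fluxes is exactly what is needed to extend $\beta_0$ over each region with the same sign of $d\beta_0$. The resulting foliation $\F$ is divided by $\Gamma$.

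We claim that $\F'$ is divided by $\Gamma'$. The curve $\Gamma'$ is made from $\Gamma$, the part of $\partial S_+$ adjacent to $R_-$, and the part of $\partial S_-$ adjacent to $R_+$. The foliation crosses all of these from $R'_+$ to $R'_-$. The surface $R'_+$ is the union of $S_+$ and the regions of $R_+$, and where these meet, the flow passes from the former to the latter. Use $\epsilon\beta$ on $S_+$ and $\beta_0$ on the regions. For small $\epsilon$, we can interpolate in a collar of $\partial S_+$ by a factor that increases along the flow. This gives a defining form with positive differential on $R'_+$. The same argument applies to $R'_-$ with the flow reversed, proving the claim. Lemma~\ref{glue} now shows that $(M,\Gamma)$ is Stein if $(M',\Gamma')$ is.
\end{proof}

\begin{thm}\label{stein}
For every knot $\kappa$ and every $m<0$, the manifold $C(\kappa,m)$ has a Stein structure for which each twist $f_v$ is isotopic to a contactomorphism of the boundary.
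\end{thm}

\begin{proof}
Let $S\subset E$ be a Seifert surface of minimal genus, and let $\F$ be the foliation of $\partial E$ by meridians. The complementary sutured manifold of $S$ is taut, hence Stein, and $\F'$ is divided by its suture. By Lemma~\ref{glue}, $I\times E$ has a Weinstein structure in which $\{0\}\times\partial E$ has characteristic foliation $\F$. Near this torus, the contact structure is then defined by a form $\alpha$ on $(-\epsilon,\epsilon)\times\partial E$ that is invariant under translations of the torus.

A leaf of $\F$ is a Legendrian meridian whose contact framing is the torus framing, that is, 0. Stabilize it $|m|-1$ times and attach a Weinstein 2-handle, working in the layer $|s|<\epsilon/2$. This gives $C(\kappa,m)$.

We may assume that $f_v$ has the form $(s,x)\mapsto(s,x+\chi(s)v)$ and is supported in the layer $-\epsilon<s<-\epsilon/2$. Then $f_v^*\alpha=\alpha+g(s)\,ds$ for a compactly supported function $g$. All the forms $\alpha+\tau g(s)\,ds$, $0\le\tau\le1$, are contact, so Gray's theorem completes the proof.
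\end{proof}

\section{Embeddings of corks}\label{Embed}

Let $N$ be a compact connected 3-manifold bounded by a torus, with a basis $\mu,\lambda$ of $H_1(\partial N)$. Let $Y=N\cup V$ be the Dehn filling along $\lambda$. The core $\gamma$ of the solid torus $V$ is framed by the parallel curve $\mu$.

\begin{de}
A {\em contact pair} on $Y$ consists of a positive contact form $\alpha_+$, a negative contact form $\alpha_-$, and a closed 2-form $\omega_0$ with $\alpha_\pm\wedge\omega_0>0$, such that $\gamma$ is Legendrian for both contact forms, with contact framing $\mu$.

A knot is {\em admissible} if its exterior $(E,\mu,\lambda)$ is obtained from some $(N,\mu,\lambda)$ with a contact pair by surgery on a framed link $L_+\sqcup L_-\subset N$ of the following kind: for each sign separately, $L_\pm$ is isotopic in $Y-\gamma$ to a Legendrian link for $\alpha_\pm$, framed by its contact framing $\mp1$.
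\end{de}

The links may be empty. Reversing orientation interchanges the two signs, so the mirror image of an admissible knot is admissible.

\begin{prop}\label{exterior}
If $\kappa$ is admissible and $m<0$, then there is a $(\kappa,m)$-exterior $X^\circ$ with $b^+>1$ and nonzero signature, such that $\pi_1(X^\circ)\cong\Z$ is generated by $\sigma$, the curves $\mu$ and $\lambda$ are nullhomotopic, and $\Lambda(\lambda)\ne0$.
\end{prop}

\begin{proof}
We construct $X(\lambda)$ as a closed symplectic manifold. Begin with the form $\omega=\omega_0+\epsilon\,d(s\alpha_+)$ on $I\times Y$. For small $\epsilon$ it is symplectic, and the boundary is weakly convex for the contact forms $\alpha_+$ on $\{1\}\times Y$ and $-\alpha_-$ on $\{-1\}\times Y$. It vanishes on the annulus $I\times\gamma$. Place the Legendrian representative of $L_\pm$ in $\{\pm1\}\times Y$, and take $V$ thin enough to miss the isotopies.

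Next we make the boundary strongly convex near $\gamma\cup L_\pm$, as in \cite{El}. On either boundary component, let $\alpha$ be the contact form and $\Omega$ the restriction of $\omega$. Choose a 1-form $\eta$ that vanishes on the tangent vectors of the link and satisfies $d\eta=\Omega$ near it. Attach a collar $[0,r_0]\times Y$ with the form
$$\Omega+d\big(r\alpha-\chi(r)\eta\big),$$
where $\chi$ is 0 until $r$ is large, and then increases slowly to 1. This form is symplectic, the new boundary is weakly convex, and near the link in the new boundary the form is $d(r\alpha)$. It vanishes on $[0,r_0]\times\gamma$. We absorb the collars into $I\times Y$, noting that $I\times\gamma$ still has area zero.

Attach Weinstein 2-handles along $L_+$ and $L_-$. Let $A=[-1,1]\times S^1$ with $\beta=x\,d\phi$, and attach $H_A$ along ribbons of the two copies of $\gamma$, matching their orientations. (The symmetry $(x,\phi)\mapsto(-x,-\phi)$ allows this.) Both contact framings are $\mu$, so $H_A$ and $I\times V$ fit together to form $S^1\times V$. Its core torus $T_0=S^1\times\gamma$ has area zero, since $\Theta$ vanishes on the core $\{s=x=0\}$ of $H_A$.

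The circle $\{s=\delta,\ t=x=0\}$ is Legendrian in the new boundary. It is a copy of $\mu$ in a torus $\{z_1\}\times\partial V$, and its contact framing $\partial_x$ is tangent to that torus. Stabilize it $|m|-1$ times and attach a Weinstein 2-handle $h$. Call the resulting manifold $W$. Its boundary is connected and weakly convex.

By \cite{Et}, we can attach more Weinstein 2-handles to $W$ so that the boundary becomes a homology sphere, and then make that boundary strongly convex by adding a collar. Every closed connected contact 3-manifold has a simply connected symplectic cap with $b^+>1$ \cite{EMM}. We obtain a closed symplectic manifold $W\cup Z$, where $Z$ is built from this cap by attaching 2-handles and so is simply connected. Blow up $Z$ if necessary to make the signature nonzero. Let $X^\circ$ be the complement of a slightly shrunken copy of $S^1\times V$, so that $W\cup Z=X(\lambda)$.

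The core of $h$, extended radially by an annulus, is the required disk $\Delta$. Extend the cores of the handles attached to $L_\pm$ by the traces of the isotopies, to get disjoint disks bounded by $L_\pm\subset\{0\}\times N$ on the two sides of $\{0\}\times N$. Ambient surgery on $\{0\}\times N$ along these disks gives the required copy of $E$.

The group $\pi_1(W\cap X^\circ)$ is generated by $\pi_1(N)$ and $\sigma$. Loops in $N$ can be pushed into $\partial W$, so they die in $Z$. Thus $\sigma$ generates $\pi_1(X^\circ)$, and it has infinite order because it meets $E$ once.

Finally, let $\mathfrak s_\omega$ be the canonical spin$^c$ structure of $X(\lambda)$. Taubes \cite{T1}, \cite{T2} proved that $\SW(\mathfrak s_\omega)=\pm1$, and that no other $\mathfrak s$ with $\SW(\mathfrak s)\ne0$ satisfies $c_1(\mathfrak s)\cdot[\omega]=c_1(\mathfrak s_\omega)\cdot[\omega]$. If $c_1(\mathfrak s)$ and $c_1(\mathfrak s_\omega)$ agree in $H^2(X^\circ;\Q)$, they differ by a multiple of the dual of $T_0$. Since $T_0$ has area zero, they then have the same product with $[\omega]$. Hence the corresponding coefficient of $\Lambda(\lambda)$ is $\pm1$.
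\end{proof}

\begin{thm}\label{cork}
If $\kappa$ is admissible and $m\ne0$, then $(C(\kappa,m),f)$ is an infinite order cork. More precisely:

\smallskip\noindent
{\rm(a)} It embeds in a closed manifold $X$ with fundamental group of order 1 or 3 so that the manifolds $X_k$, $k\in\Z$, are pairwise nondiffeomorphic.

\smallskip\noindent
{\rm(b)} It embeds in a closed, simply connected manifold $X$ so that the manifolds $X_k$, $k\ge0$, are pairwise nondiffeomorphic.
\end{thm}

\begin{proof}
Reversing orientation if necessary, assume that $m<0$, and take $X^\circ$ from Proposition~\ref{exterior}. For coprime integers $p>0$ and $q$, the manifold $X=X(p\sigma+q\lambda)$ has fundamental group $\Z/p$. By Lemma~\ref{slope}, it contains $C(\kappa,m)$, with $X_k=X(p\sigma+(q+pk)\lambda)$. By (\ref{norm}),
$$|\SW_{X_k}|^2=p^2\,P\big(k+\tfrac qp\big),\qquad\text{where}\quad P(t)=|\Lambda(\sigma)+t\Lambda(\lambda)|^2.$$
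The $X_k$ all have the same nonzero signature, so any diffeomorphism between them preserves orientation and hence preserves this number.

Since $\Lambda(\lambda)\ne0$, the polynomial $P$ is quadratic. Let $t_0$ be its minimum point. For $t\ne t'$, we have $P(t)=P(t')$ only if $t+t'=2t_0$. If $2t_0\notin\Z$, then $P$ is injective on $\Z$, and we take $(p,q)=(1,0)$. If $2t_0\in\Z$, then $P$ is injective on $\frac13+\Z$, and we take $(p,q)=(3,1)$. This proves (a). For (b), take $p=1$ and $q\ge t_0$.
\end{proof}

\section{Alternating knots}\label{Alt}

Let $\Sigma$ be a Seifert surface for $\kappa$, and let $\hat\Sigma$ be the closed surface obtained by capping it with a disk centered at a point $p$. We take $N=\Sigma\times S^1$, with $\mu$ a fiber and $\lambda=\partial\Sigma$. Then $Y=\hat\Sigma\times S^1$ and $\gamma=\{p\}\times S^1$.

An $S^1$-invariant form $\alpha=\beta+u\,d\theta$ on $Y$ has $\alpha\wedge d\alpha=(\beta\wedge du+u\,d\beta)\wedge d\theta$. When it is contact, each level $\hat\Sigma\times\{\theta\}$ is convex with dividing set $\{u=0\}$. Every dividing set, that is, every nonempty multicurve splitting $\hat\Sigma$ into $R_+$ and $R_-$, arises in this way. If $p$ lies on the dividing set, then $\gamma$ is Legendrian with contact framing $\mu$. For a 2-form $\rho$ and a closed 1-form $\eta$ on $\hat\Sigma$, the form $\omega_0=\rho-\eta\wedge d\theta$ is closed, and
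\begin{equation}\label{dom}
\alpha\wedge\omega_0=(u\rho+\eta\wedge\beta)\wedge d\theta.
\end{equation}
Such forms also appear in the weak fillings of \cite{NW}. Fix an area form $\Omega$ on $\hat\Sigma$.

\begin{lem}\label{pair}
There is an invariant contact pair on $Y$, with dividing sets $\Gamma_\pm$ passing through $p$, in each of the following cases.

\smallskip\noindent
{\rm(a)} We are given homologically independent simple closed curves $c_\pm\subset\hat\Sigma$ that meet only at $p$ (possibly tangentially), and $\Gamma_\pm$ consists of $c_\pm$ and a nearby parallel copy.

\smallskip\noindent
{\rm(b)} We are given a dividing set $\Gamma_+$ through $p$, such that each component of $\hat\Sigma-\Gamma_+$ contains a nonseparating curve of $\hat\Sigma$. (Here $\Gamma_-$ is not prescribed.)
\end{lem}

\begin{proof}
(a) Orient $c_\pm$ so that some function increases along both at $p$. By independence, some cohomology class is positive on both curves. Represent it by a closed form $\eta$ that is positive on their tangent vectors, and let $\rho=\Omega$. On a thin annular neighborhood of $c_+$, choose coordinates $(x,y)$ with $c_+=\{x=0\}$. Then $\eta\wedge dx$ is nowhere zero there. Choose a positive contact form $\beta+u\,d\theta$ with dividing set $\Gamma_+$, rescaled so that $u$ depends only on $x$ in the annulus and equals 1 near its boundary and outside it. For $\epsilon>0$ and any compactly supported function $w(x)$, the form
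$$\alpha_+=\epsilon\beta+w(x)\,dx+u\,d\theta$$
is still positive contact. Choose $w$ so that $\eta\wedge w\,dx\ge0$ and $u\Omega+\eta\wedge w\,dx>0$. Then (\ref{dom}) is positive for small $\epsilon$. Construct $\alpha_-$ in the same way from $c_-$, starting with a negative contact form.

(b) In each component $R$ of $\hat\Sigma-\Gamma_+$, choose a curve $c_R$ that is nonseparating in $\hat\Sigma$. Choose a cohomology class that is nonzero on every $c_R$, and orient these curves so that it is positive on them. The closure of $R$ is obtained from a neighborhood of $c_R$ by attaching 1-handles. Hence there is a Morse--Smale vector field $\xi$, divided by $\Gamma_+$, whose closed orbits are the oriented curves $c_R$ and whose zeros are all saddles. The closed orbits are repelling in $R_+$ and attracting in $R_-$, and the divergence at a saddle in $R_\pm$ has sign $\pm$. We may assume that $p$ is not on a separatrix, and that $\xi=ax\partial_x-by\partial_y$ near each saddle, with $a,b>0$.

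Let $g$ be a Lyapunov function: $dg(\xi)\ge0$, with equality only on the closed orbits and saddles, and $g=x^2-y^2+\text{const}$ near each saddle. Represent our cohomology class by a closed form $\eta_0$ that is positive along the closed orbits and vanishes near the saddles. For large $K$, the form $\eta=\eta_0+K\,dg$ satisfies $\eta(\xi)>0$ except at the saddles.

Now change the positive functions $a$ and $b$ in a very small neighborhood of each saddle, so as to reverse the sign of the divergence at the saddle. The new field $\xi'$ has the same closed orbits and separatrices, and the same orbit through $p$. It is Morse--Smale, and $\eta(\xi')>0$ except at the saddles. By \cite{Gi}, it is divided by some multicurve $\Gamma_-$. The orbit through $p$ runs from a repelling to an attracting closed orbit, so it crosses $\Gamma_-$. After sliding $\Gamma_-$ along the flow, we may assume that $p\in\Gamma_-$.

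There are functions $u$ and $u'$, with zero sets $\Gamma_+$ and $\Gamma_-$, such that $u\Div\xi-du(\xi)>0$ and $u'\Div\xi'-du'(\xi')>0$. Then
$$\alpha_+=\iota_\xi\Omega+u\,d\theta\qquad\text{and}\qquad\alpha_-=\iota_{\xi'}\Omega-u'\,d\theta$$
are positive and negative contact forms. At each saddle, $u$ and $-u'$ have the same sign. Let $\rho$ be a sum of bump forms having these signs, supported very near the saddles. The coefficients in (\ref{dom}) are $u\rho+\eta(\xi)\Omega$ and $-u'\rho+\eta(\xi')\Omega$, and both are positive everywhere.
\end{proof}

To pass from $N$ to $E$, we use the following operation. Let $Q\subset S^3$ be a connected surface with boundary, and suppose that a copy of $Q$ lies in some 3-manifold. {\em Inserting} $Q$ means removing a neighborhood $Q\times I$ of this copy and gluing in the complement of $Q\times I\subset S^3$, using the reflection $(x,z)\mapsto(x,-z)$. Inserting $\Sigma$ at one level of $N$ gives $(E,\mu,\lambda)$.

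If $Q$ is a Murasugi sum of $Q_1$ and $Q_2$, then inserting $Q$ is the same as inserting $Q_1$ and $Q_2$ at two nearby levels of $Q\times I$, in a suitable order (cf.\ \cite{St}). Indeed, the summing sphere cuts the complement of $Q$ into the complements of $Q_1$ and $Q_2$, glued along the summing polygon. The two insertions produce the same manifold with product collars added. By induction, the same holds for iterated sums.

A half twist in a band is {\em positive} if it raises the framing of the core by $\frac12$. Thus the band at a positive crossing of a diagram has a negative half twist. A surface in $S^3$ is quasipositive exactly when it is isotopic to the ribbon of a Legendrian graph \cite{BI}. This property does not depend on the orientation of the surface. It holds for the Seifert surfaces of positive diagrams, and is preserved by Murasugi sums \cite{R1}, \cite{R2}.

\begin{lem}\label{insert}
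Let $\alpha$ be a positive invariant contact form on $Y$ with dividing set $\Gamma\ni p$. Let $\Sigma'\subset\Sigma$ be a connected subsurface with $H_1(\Sigma')\to H_1(\Sigma)$ injective, which meets $\Gamma$ in a possibly empty collection of essential arcs. Suppose that adding a positive half twist along each of these arcs changes $\Sigma'\subset S^3$ into a quasipositive surface $Q$. Then for any interval $J\subset S^1$, inserting $\Sigma'$ at a level in $J$ is achieved by surgery on a framed link that is isotopic in $(\hat\Sigma-p)\times J$ to a Legendrian link with its contact framing $-1$.
\end{lem}

\begin{proof}
We may assume that $\Sigma'$ is not a disk. Choose a spine $G$ of $\Sigma'$, without univalent vertices, that crosses each arc once. By the homological hypothesis, $\hat\Sigma-G$ is connected, so each component of $\hat\Sigma-(G\cup\Gamma)$ abuts $\Gamma$. The Legendrian realization principle \cite{HKM} therefore makes $G$ Legendrian, by a small isotopy of the level surface that fixes $\Gamma$ and keeps the surface transverse to the fibers. During this isotopy $G$ stays disjoint from $\gamma$.

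The contact planes make a negative half twist relative to the level surface each time $G$ crosses $\Gamma$. Thus the ribbon $Q'$ of $G$ is the copy of $\Sigma'$ in $Y$ with a negative half twist added along each arc. The reflection used in the insertion reverses the sign of a half twist, so it matches $Q'$ with $Q$. Hence inserting $\Sigma'$ is the same as inserting $Q$ along $Q'$.

Realize $Q$ as a Legendrian ribbon in $\partial B^4$. A ribbon is the positive region of a convex surface, namely the boundary of its product neighborhood. By flexibility, we may assume that the characteristic foliations of $Q$ and $Q'$ are defined by the same Weinstein form, with a single 0-handle. Attach $H_Q$ to join $[0,1]\times Y$ to $B^4$. Its effect on $Y$ is precisely to insert $Q$ along $Q'$. On the other hand, $H_Q$ consists of a 1-handle, which cancels $B^4$, followed by Weinstein 2-handles attached near $Q'$. Their attaching circles form the required link.
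\end{proof}

Call a surface {\em quasinegative} if its mirror image is quasipositive.

\begin{prop}\label{criteria}
A knot with Seifert surface $\Sigma$ is admissible in each of the following cases.

\smallskip\noindent
{\rm(a)} $\Sigma$ is an iterated Murasugi sum of quasipositive and quasinegative surfaces, and it contains disjoint arcs $b_\pm$, independent in $H_1(\Sigma,\partial\Sigma)$, such that $b_+$ misses the quasipositive summands and $b_-$ misses the quasinegative ones.

\smallskip\noindent
{\rm(b)} There is a dividing set $\Gamma_+\subset\hat\Sigma$ as in Lemma~\ref{pair}(b) that meets $\Sigma$ in essential arcs, and adding positive half twists along these arcs makes $\Sigma$ quasipositive.
\end{prop}

\begin{proof}
For (a), close up $b_\pm$ across the cap to curves $c_\pm$ meeting only at $p$, and apply Lemma~\ref{pair}(a). We obtain $E$ from $N$ by inserting the summands in disjoint layers $\hat\Sigma\times J$. The quasipositive summands miss $\Gamma_+$, so Lemma~\ref{insert} gives a link in each of their layers. Let $L_+$ be the union of these links. The quasinegative summands give $L_-$ in the same way, using $\alpha_-$ and the opposite orientation. For (b), apply Lemma~\ref{pair}(b) and then Lemma~\ref{insert} with $\Sigma'=\Sigma$, taking $L_-$ empty.
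\end{proof}

Recall that the Seifert graph of a diagram has a vertex for each Seifert circle and an edge for each crossing. It has no bridges if the diagram is reduced. The diagram is {\em homogeneous} if the crossings in each block of this graph have a common sign. Alternating diagrams are homogeneous, and the Seifert surface of a homogeneous diagram is an iterated Murasugi sum of the surfaces of its blocks \cite{Cr}. In the last case of the next proof we reverse the coorientation over a disk, an idea suggested by the double-diamond replacements of Delman and Roberts \cite{DR}.

\begin{thm}\label{alt}
The following knots are admissible:

\smallskip\noindent
{\rm(a)} knots having a reduced homogeneous diagram with crossings of both signs;

\smallskip\noindent
{\rm(b)} connected sums of two nontrivial knots, each bounding a quasipositive or quasinegative surface;

\smallskip\noindent
{\rm(c)} nontrivial alternating knots other than the torus knots $T(2,n)$.
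\end{thm}

\begin{proof}
(a) Let $b_+$ be the cocore of the band at a negative crossing, and $b_-$ the cocore of the band at a positive crossing. Each of these crossings lies on a cycle in its own block, and this cycle meets the corresponding arc once and misses the other. Thus the arcs are independent, and Proposition~\ref{criteria}(a) applies.

(b) Write $\Sigma=\Sigma_1\natural\Sigma_2$, where both summands have positive genus. If they have opposite types, take a nonseparating arc in each and apply Proposition~\ref{criteria}(a). Otherwise, we may assume that both are quasipositive. Close up the arc between them to a separating curve $\Gamma_+$ through $p$. Both sides of $\Gamma_+$ have positive genus. Adding a half twist along the arc merely turns $\Sigma_2$ over, so it gives another boundary sum of quasipositive surfaces. Proposition~\ref{criteria}(b) applies.

(c) Take a reduced alternating diagram. By (a), and after taking the mirror image if necessary, we may assume that all crossings are positive. In an alternating diagram, crossings on opposite sides of a Seifert circle have opposite signs, so no Seifert circle has crossings on both sides. The Seifert surface is therefore the surface $\Sigma(G)$ of a connected bipartite graph $G\subset S^2$, with a disk for each vertex and a negatively half-twisted band for each edge. For any connected bipartite graph in $S^2$, this surface comes from a positive diagram and so is quasipositive. If $G$ has a cut vertex, then (b) applies, since $G$ has no bridges. If $G$ has only two vertices, the knot is $T(2,n)$. So assume that $G$ is 2-connected with at least three vertices.

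Call a cycle of length two {\em bad} if there are vertices on both sides of it. There is a vertex $O$ lying on no bad cycle. Indeed, if bad cycles exist, choose a side of one of them that contains as few vertices as possible, and take $O$ in its interior. Let $v_1,\dots,v_d$ be the neighbors of $O$, so $d\ge2$. The edges from $O$ to each $v_i$ are then consecutive and form a row of bigons. Let $b_i$ be an arc in the disk of $O$ that cuts off the feet of these edges. The arcs $b_1,\dots,b_d$ cut out a central $2d$-gon $O'$, whose other sides lie in $\partial\Sigma$. Each $b_i$ is nonseparating in $\Sigma$, since $G-O$ is connected.

Join the two sides of $O'$ adjacent to $b_1$ by a band in the cap, and push the remaining sides of $O'$ in $\partial\Sigma$ slightly into the cap. This enlarges $O'$ to an annulus in $\hat\Sigma$, whose boundary $\Gamma_+$ meets $\Sigma$ exactly in $b_1\cup\dots\cup b_d$. Arrange that $\Gamma_+$ passes through $p$. One component of $\Gamma_+$ is $b_1$ closed up in the cap, so it is nonseparating. Thus the annulus and its complement both contain nonseparating curves.

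It remains to check that adding positive half twists along the arcs $b_i$ gives a quasipositive surface $Q$. Let $G_0$ be obtained from $G$ by deleting all but one edge from $O$ to each $v_i$. Restoring an edge of a bigon plumbs on a positive Hopf band near that bigon, away from the arcs $b_i$. So $Q$ is obtained by positive Hopf plumbings from $\Sigma(G_0)$ with the half twists removed from its $d$ bands at $O$. The latter surface is $\Sigma(G_1)$, where $G_1$ is obtained by contracting these $d$ edges. The contracted edges form a tree, and the $v_i$ all have the same color, so $G_1$ is again a connected bipartite graph in $S^2$. Hence $Q$ is quasipositive, and Proposition~\ref{criteria}(b) applies.
\end{proof}

We can now state our main result.

\begin{cor}\label{main}
Let $\kappa$ be a nontrivial alternating knot that is not a torus knot, or any other knot listed in Theorem~\ref{alt}. Then $(C(\kappa,m),f)$ is an infinite order cork for every $m\ne0$. For $m<0$ it is a Stein domain on whose boundary $f$ is isotopic to a contactomorphism, and the same holds for $m>0$ with the opposite orientation.

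For a nontrivial alternating knot $\kappa$, the pair $(C(\kappa,\pm1),f)$ is an infinite order cork if and only if $\kappa$ is not a torus knot.
\end{cor}

\begin{proof}
Combine Theorems~\ref{stein}, \ref{cork} and~\ref{alt}. For torus knots, $f$ extends over $C(\kappa,\pm1)$ by \cite{RR}, \cite{G2}.
\end{proof}

In particular, for these knots and $m<0$, the contact manifold $\partial C(\kappa,m)$ has infinitely many contractible Stein fillings that are pairwise nondiffeomorphic rel boundary. The double twist knots $\kappa(r,-s)$ are all alternating, and they are nontrivial and nontorus exactly when $rs\ne0,-1$.

\section{Corks from foliations}\label{Fol}

Contact pairs also arise from taut foliations. In this section $N=E$, so $Y$ is the 0-surgery on $\kappa$.

\begin{prop}\label{fol}
Suppose that $Y$ has a cooriented taut foliation, possibly only continuous, with a leaf containing an annulus isotopic to a meridional annulus in $\partial E$. Then $\kappa$ is admissible.
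\end{prop}

\begin{proof}
After an isotopy, we may assume that the leaves are smooth with continuous tangent plane field, and that a smooth closed 2-form $\omega_0$ is positive on them \cite{Ca}, \cite{CKR}. Let $\Phi$ be the flow along the kernel of $\omega_0$. We may take $\gamma$ to be a smooth curve in a leaf $\ell$, with $\ell$ inducing the framing $\mu$.

Since $\gamma$ generates $H_1(Y)\cong\Z$, there is an action of $\pi_1(\ell)$ on $I$ in which $\gamma$ acts by a diffeomorphism with an attracting hyperbolic fixed point at 0. Replace $\ell$ by $\ell\times I$, foliated by the suspension of this action. This Denjoy blowup can be performed keeping the foliation transverse to $\Phi$, with the inserted intervals lying in flow lines \cite{KR2}. Over an annular neighborhood of $\gamma$, the inserted leaves are locally graphs. Interpolate linearly between these graphs and those of the smooth suspension, using a cutoff function on the annulus. We may then assume that the foliation is smooth near $\gamma=\gamma\times\{0\}$. Consequently, there is a smooth annulus $B$ tangent to $\Phi$, with core $\gamma$, such that the induced foliation enters $B$ transversely along both boundary circles.

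A cooriented foliation with continuous tangent planes and a leaf that is not simply connected can be $C^0$-approximated by both positive and negative contact structures \cite{Bo}, \cite{KR1}. Close enough approximations are transverse to $\Phi$, so they have forms with $\alpha_\pm\wedge\omega_0>0$. Their characteristic foliations on $B$ also enter along both boundary circles, and are transverse to the flow lines. Each therefore has a closed leaf $\gamma_\pm$ that is a graph over $\gamma$. This is a Legendrian curve whose contact framing is transverse to $B$, and so equals $\mu$. Move $\gamma_\pm$ to $\gamma$ by an isotopy along the flow lines, carrying $\alpha_\pm$ with it. This preserves transversality to $\Phi$, so we obtain a contact pair.
\end{proof}

The standard way to foliate all nontrivial surgeries on a knot is to find a lamination of $E$ whose complementary region at $\partial E$ is a collar with an even, positive number of meridional cusps, and to extend it to taut foliations of the fillings. The annuli between the cusps then lie in leaves, so Proposition~\ref{fol} applies. Delman and Roberts \cite{DR} carry this out for plumbings of twisted bands, giving:

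\begin{cor}
Suppose that a minimal genus Seifert surface for $\kappa$ is obtained from some surface by plumbing on an unknotted annulus with at least two full twists. Then $(C(\kappa,m),f)$ is an infinite order cork for every $m\ne0$. \qed
\end{cor}

Many more laminations with meridional cusps can be found in \cite{Du}, \cite{Sa} and \cite{Ly}. Delman and Roberts have also announced such laminations for alternating knots, which would give another proof of Theorem~\ref{alt}(c). Section~\ref{Alt} does not depend on that announcement.

\section{Twists that preserve the invariants}\label{Blind}

We close by showing where Seiberg--Witten invariants stop being useful. Twisting a contractible submanifold does not change cohomology, so we can compare $\SW_X$ before and after a twist.

\begin{prop}\label{blind}
Let $C(\kappa,m)$ be embedded in a closed manifold $X$ with $b^+>1$. Then twisting by a power of the meridian twist $f_\mu$ preserves $\SW_X$ up to sign. If some nontrivial surgery on $\kappa$ is a spherical manifold, then the same holds for every twist $f_v$.
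\end{prop}

\begin{proof}
Let $X^\circ$ be the complement of a tubular neighborhood of $T$, and let $w\in H_1(\partial E)$ be a slope whose Dehn filling $E(w)$ is spherical. In $X(w)$, the hypersurface $E$ caps off to a copy of $E(w)$. This copy is nonseparating, since it meets $\sigma$ once. By Fr\o yshov \cite[Theorem~7]{Fr}, the Seiberg--Witten invariants of a 4-manifold with $b^+>1$ that contains a nonseparating rational homology sphere are Lefschetz numbers of maps on the reduced monopole Floer homology of that hypersurface. These groups vanish in the presence of positive scalar curvature. Thus $\Lambda(w)=0$.

This always applies to $w=\mu$, so $\Lambda(\sigma+k\mu)=\Lambda(\sigma)$. If it applies to a second slope, then $\Lambda$ vanishes on a subgroup of finite index in $H_1(\partial E)$, and hence on all of it. Both statements now follow from Lemma~\ref{slope} and the injectivity of restriction to $X^\circ$.
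\end{proof}

The second statement covers all torus knots, for every $m$, as well as hyperbolic knots with lens space surgeries such as the $(-2,3,7)$-pretzel knot. The first shows that Seiberg--Witten invariants cannot exhibit a $(\Z\oplus\Z)$-cork from the twists on $T$. It also extends our theorem to every twist that is not a power of $f_\mu$:

\begin{cor}
If $\kappa$ is admissible and $m\ne0$, then $(C(\kappa,m),f_v)$ is an infinite order cork for every $v\in H_1(T)$ that is not a multiple of $\mu$.
\end{cor}

\begin{proof}
Write $v=j\mu+n\lambda$ with $n\ne0$, and use the embedding of Theorem~\ref{cork}(a), taking $m<0$ as before. Since $\Lambda(\mu)=0$, twisting by $f_v^k$ gives the same value of $|\SW|^2$ as twisting by $f^{nk}$. These values are distinct for distinct $k$.
\end{proof}

\end{document}
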